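# Can the Line Be Drawn Efficiently? A Sharp 1/e Threshold for Veto Cores in Continuous Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

When society sets limits for an automated system, the options often form a high-dimensional continuum, and the system then optimizes within the limits. Moulin's *proportional veto core* makes such limits respect minorities. In continuous spaces, however, known algorithms find only single approximate elements of the core. Dong et al. (2026) ask whether the *entire* core can be approximated, or even represented concisely. We answer this question.

Our main result is that, for linear utilities over a polytope of any dimension, the veto core is convex up to a factor $e$ in veto power. A linear program of polynomial size describes a set that contains the whole core and preserves an almost $1/e$ fraction of every coalition's veto power. The constant is optimal in two senses. Above $1/e$, no such convex set need exist, and matching the value of the best core candidate is NP-hard, already on the cube. For the two consent variants of Dong et al., no positive constant is attainable unless approval thresholds are relaxed. Testing membership is easier. Exact descriptions must be large unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, but for $n$ voters, $O(n\log n/\varepsilon^2)$ random candidates determine all these cores up to a factor $1\pm\varepsilon$ in veto power.

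## 1 Introduction

A rule for allocating organs is a vector of feature weights. A public budget is a point of a simplex. The policy of a learning agent is a point of an occupancy polytope (Alamdari et al., 2024). In each case, the people affected may wish to rule out part of the space before anybody chooses from it. Dong et al. (2026) formalize this as *collective consent*: society accepts a set of candidates, and a downstream decision maker selects among them.

To protect minorities, they build on the proportional veto core (PVC) of Moulin (1981, 1982), in which any group may exclude a share of the candidates equal to its share of the electorate. Their Disapproval Veto Core (DVC) and Approval-Weighted Veto Core (AWVC) also take individual approval into account.

A consent set is useful only if one can work with it. With finitely many candidates, the core can be listed by flow computations (Ianovski and Kondratev, 2023). Over a polytope, it is cut out by $2^n-1$ constraints on volumes. Existing algorithms return one approximate element (Chaudhury et al., 2024; Alamdari et al., 2024; Chooi et al., 2026), which leaves nothing to decide downstream. Dong et al. single out the approximation and concise representation of the entire core as an important open problem. We therefore ask: *Can a decision maker be given all the options that respect minorities, in a form that lets her choose the best one?*

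We distinguish three things she may want to do.

- **Testing** (Membership). Decide from a short description whether a proposed candidate has consent.
- **Mixing** (Convexity). Average or randomize between accepted candidates without losing minority protection.
- **Choosing** (Optimization). Find the accepted candidate of highest welfare or lowest cost, possibly under further constraints.

We measure approximation by the endowment parameter of Dong et al. In $\omega$-PVC, the veto power of every coalition is multiplied by $\omega$. This measure remains meaningful for small minorities, whose veto power an additive error would erase. Mixing and choosing turn out to have the same sharp threshold.

> **Main Theorem.** For linear utilities over a polytope, one can construct in randomized polynomial time a linear program that describes a convex set $K$ with
> $$\mathrm{PVC}\ \subseteq\ K\ \subseteq\ \tfrac{1-\varepsilon}{e}\text{-}\mathrm{PVC}.$$
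> For every $\omega\in(1/e,1]$, there are instances in which no convex set lies between PVC and $\omega$-PVC. Moreover, it is NP-hard to find a candidate in $\omega$-PVC that is as good, for a given linear objective, as the best candidate in PVC.

In Section 2, we treat testing. Exact descriptions are out of reach even for three voters, while a near-linear sample gives an arbitrarily accurate one.

In Section 3, we establish the Main Theorem. We relax the budget interpretation of the core to obtain a convex solution concept, the *Mean Veto Core*. To show that it protects all coalitions, we let voters trade their vetoed shares until the shares lie in non-overlapping convex cells, and apply Grünbaum's inequality in each cell.

In Section 4, we show that approvals change the answer. For DVC and AWVC, mixing and choosing fail for every constant $\omega>0$. They become possible again when the approval thresholds are relaxed. Related work is discussed in Appendix A, and all proofs are in Appendix B.

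### 1.1 Preliminaries

Let $N=\{1,\dots,n\}$ be the set of voters. The candidates form a full-dimensional polytope $C\subseteq\mathbb R^d$ with uniform probability measure $\mu$. Voter $i$ has a continuous utility function $u_i:C\to\mathbb R$ and a threshold $\tau_i$. She *approves* $c$ if $u_i(c)\ge\tau_i$, and $s_c$ denotes the number of approvers of $c$. We call affine functions *linear*. In algorithmic statements, the inequalities defining $C$ and the linear utilities are given with rational coefficients.

For $S\subseteq N$, let
$$L_S(c)=\{x\in C\mid u_i(x)\le u_i(c)\text{ for some }i\in S\},$$
and write $L_i(c)=L_{\{i\}}(c)$. The complement of $L_S(c)$ consists of the candidates that all of $S$ strictly prefers to $c$.

**Definition 1** (Veto cores; Moulin, 1981; Dong et al., 2026). Let $\omega>0$. A non-empty coalition $S$ *$\omega$-blocks* $c$ if $\mu(L_S(c))<\omega|S|/n$.

- $\omega$-PVC consists of the candidates that no coalition $\omega$-blocks.
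- $\omega$-DVC consists of the candidates $c$ that no coalition of disapprovers of $c$ $\omega$-blocks.
- AWVC consists of the candidates $c$ with $s_c>0$ and $c\in(n/s_c)$-DVC.

We omit $\omega$ when $\omega=1$. A subscript $\nu$ means that $\mu$ is replaced by another probability measure $\nu$ on $C$.

The cores grow as $\omega$ decreases, and PVC is the special case of DVC in which nobody approves anything. Dong et al. show that $2\text{-DVC}\subseteq\mathrm{AWVC}\subseteq\mathrm{DVC}$. Finally, we set
$$\kappa_d=\Big(\frac{d}{d+1}\Big)^d,$$
which decreases to $1/e$ as $d$ grows.

## 2 Testing: Exact and Sampled Descriptions

The instance itself is a short description of its core, but it is hard to evaluate. A useful description should allow a fast membership test. Such descriptions are unlikely to exist, even if we may spend unlimited time preparing them.

**Proposition 1** (Appendix B.1). *There are instances $\mathcal I_1,\mathcal I_2,\dots$, each with three voters and linear utilities on a cube, such that $\mathcal I_k$ has size polynomial in $k$ and the following holds. If membership of rational points of bit length $\ell$ in $\mathrm{PVC}(\mathcal I_k)$ can be decided by Boolean circuits of size polynomial in $k$ and $\ell$, then $\mathrm{NP}\subseteq\mathrm{P/poly}$.*

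A small change in endowments removes this obstacle, for arbitrary utilities and independently of the dimension.

**Theorem 1** (Appendix B.2). *There is an absolute constant $K_0$ with the following property. Fix a utility profile, $\omega_0\in(0,1]$, and $\varepsilon,\delta\in(0,\frac12)$. Let $\nu$ be the empirical measure of*
$$m\ \ge\ K_0\,\frac{n}{\omega_0\varepsilon^2}\,\ln\frac{2n}{\omega_0\delta}$$
*independent samples from $\mu$. With probability at least $1-\delta$, simultaneously for all $\omega\ge\omega_0$ and all threshold profiles,*
$$((1+\varepsilon)\omega)\text{-}\mathrm{DVC}_\nu\ \subseteq\ \omega\text{-}\mathrm{DVC}\ \subseteq\ ((1-\varepsilon)\omega)\text{-}\mathrm{DVC}_\nu .$$

The inclusions hold for all candidates, including those outside the sample. They cover PVC, and they cover AWVC by taking $\omega=n/s_c$. Membership in a sampled core is decided by one maximum flow (see the proof of Lemma 1).

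For samples $x_1,\dots,x_m$, the answer depends only on the signs of $u_i(c)-u_i(x_j)$ and $u_i(c)-\tau_i$. With linear utilities, each sampled core is therefore a union of faces of an arrangement of at most $n(m+1)$ hyperplanes, intersected with $C$. In fixed dimension, these faces can be listed in polynomial time. In high dimension, we need a different idea.

## 3 Veto Budgets for Mixing and Choosing

Throughout this section, utilities are linear.

### 3.1 The Mean Veto Core

Let $\nu$ be a probability measure on $C$. An *allocation with budget $b$* for a coalition $S$ under $\nu$ is a family of measurable functions $\lambda_i:C\to[0,1]$, $i\in S$, with
$$\sum_{i\in S}\lambda_i\le1\qquad\text{and}\qquad\int\lambda_i\,d\nu=b\quad\text{for all }i\in S.$$
We view $\lambda_i$ as the share of the candidate space that voter $i$ vetoes. The following is a form of the known flow characterization of the core (Ianovski and Kondratev, 2023; Kizilkaya and Kempe, 2023).

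**Lemma 1** (Appendix B.3). *We have $\nu(L_{S'}(c))\ge b|S'|$ for all $S'\subseteq S$ if and only if $S$ has an allocation with budget $b$ under $\nu$ in which each $\lambda_i$ vanishes outside $L_i(c)$.*

Thus, $c$ lies in the core when each voter can be given a share such that she weakly prefers $c$ to *every* candidate in it. We ask only that she weakly prefer $c$ to a *random* candidate from her share.

**Definition 2** (Mean Veto Core). For $\omega\in(0,1]$, the *mean veto core* $\omega$-MVC consists of all $c\in C$ for which $N$ has an allocation with budget $\omega/n$ under $\mu$ such that
$$\int\big(u_i(x)-u_i(c)\big)\lambda_i(x)\,d\mu(x)\le0\qquad\text{for all }i\in N.$$

At first sight, this gives no protection. A tiny, very bad part of a share can pull down its mean, so that almost the whole share is better than $c$. Nevertheless, every coalition keeps a constant fraction of its veto power.

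**Theorem 2** (Appendix B.3). *For every $\omega\in(0,1]$, the set $\omega$-MVC is convex, and*
$$\omega\text{-}\mathrm{PVC}\ \subseteq\ \omega\text{-}\mathrm{MVC}\ \subseteq\ (\kappa_d\,\omega)\text{-}\mathrm{PVC}.$$
*In particular, $\operatorname{conv}(\mathrm{PVC})\subseteq\frac1e\text{-}\mathrm{PVC}$ in every dimension.*

For one voter and $\omega=1$, the second inclusion is the inequality of Grünbaum (1960): a halfspace containing the centroid of a convex body contains at least a $\kappa_d$ fraction of its volume. The proof for coalitions first passes to an efficient allocation. In such an allocation, any two voters with different preferences have shares separated by a hyperplane, since otherwise they could profitably swap. Grünbaum's argument then applies within each of the resulting convex cells.

With $1/e$ in place of $\kappa_d$, the theorem also holds when $\mu$ has any log-concave density, such as a Gaussian one (Remark 1).

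### 3.2 A Linear Program for the Entire Core

Given samples $x_1,\dots,x_m\in C$ and a budget $b$, consider the following system in the variables $c$ and $z_{ij}$:
$$
\begin{aligned}
&c\in C,\qquad z_{ij}\ge0,\qquad \sum_{i\in N}z_{ij}\le1 &&\text{for all }j,\\
&\sum_{j=1}^m z_{ij}=bm,\qquad \frac1{bm}\sum_{j=1}^m z_{ij}\,u_i(x_j)\le u_i(c) &&\text{for all }i.
\end{aligned}
\tag{LP}
$$

**Theorem 3** (Appendix B.4). *Let $\varepsilon,\delta\in(0,\frac12)$. In time polynomial in the input size, $1/\varepsilon$, and $\log(1/\delta)$, one can choose $b$ and draw $x_1,\dots,x_m$ such that, with probability at least $1-\delta$, the set $K$ of candidates $c$ that are feasible in (LP) satisfies*
$$\mathrm{PVC}\ \subseteq\ K\ \subseteq\ \tfrac{1-\varepsilon}{e}\text{-}\mathrm{PVC}.$$

Society can publish (LP) once, without knowing the downstream objective. The decision maker then adds any linear constraints and optimizes any linear objective in polynomial time. Her result is at least as good as every core candidate that meets her constraints, and it respects a $(1-\varepsilon)/e$ fraction of every coalition's veto power. Concave objectives can be handled by convex programming.

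### 3.3 The Threshold at 1/e

The loss in Theorems 2 and 3 cannot be avoided by a better relaxation or by a different algorithm.

**Theorem 4** (Appendix B.5). *Fix $\omega\in(1/e,1]$.*

1. *There is an instance with linear utilities on a cube such that $\operatorname{conv}(\mathrm{PVC})\not\subseteq\omega\text{-}\mathrm{PVC}$.*
2. *There is $\varepsilon>0$ such that, given linear utilities on a cube and a linear cost function $X\ge0$, it is NP-hard to distinguish the following cases.*
   - *Yes: some $c\in\mathrm{PVC}$ has $X(c)=0$.*
   - *No: every $c\in\omega\text{-}\mathrm{PVC}$ has $X(c)>\varepsilon$.*

Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm finds a candidate in $\omega$-PVC whose cost is within any finite factor of the cheapest core candidate. Matching the highest utilitarian welfare in the core is NP-hard as well (Remark 2). Theorems 3 and 4 together give the Main Theorem.

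For intuition, consider $s$ voters who almost agree on most of the candidate space. A core candidate may treat them unequally, with lower contour sets of measures about $\frac1n,\frac2n,\dots,\frac sn$. Now average over all orders of these voters. If their utility has an exponential lower tail, each of them ends up at the geometric mean $(s!)^{1/s}/n\approx s/(en)$. The reduction forces every cheap, unblocked candidate of a No instance to behave like such an average.

## 4 Approvals: Mixing and Choosing under Individual Consent

Under DVC, a voter loses her veto against $c$ as soon as she approves $c$. A mixture of widely approved candidates can fall just below many thresholds and thereby activate a large coalition. This makes the loss unbounded.

**Theorem 5** (Appendix B.5). *Fix any $\omega\in(0,1]$. Both parts of Theorem 4 hold with PVC replaced by 2-DVC and $\omega$-PVC replaced by $\omega$-DVC.*

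Since $2\text{-DVC}\subseteq\mathrm{AWVC}\subseteq\mathrm{DVC}$, this rules out every constant factor for both DVC and AWVC. A constant factor returns if only voters who disapprove by some margin $\gamma$ may block. We write $\tau-\gamma$ for the profile $(\tau_i-\gamma)_{i\in N}$.

**Proposition 2** (Appendix B.4). *Suppose that utilities are linear and that utilities and thresholds take values in $[0,1]$. Let $\gamma\in(0,1]$ and $\varepsilon,\delta\in(0,\frac12)$. In time polynomial in the input size, $1/\varepsilon$, $1/\gamma$, and $\log(1/\delta)$, one can construct a linear program whose set $K$ of feasible candidates satisfies, with probability at least $1-\delta$,*
$$\mathrm{DVC}(u,\tau)\ \subseteq\ K\ \subseteq\ \tfrac{(1-\varepsilon)\gamma}{e}\text{-}\mathrm{DVC}(u,\tau-\gamma).$$

| Concept | Testing | Mixing | Choosing |
|---|---|---|---|
| PVC | $1\pm\varepsilon$ | $1/e$, optimal | $(1-\varepsilon)/e$; NP-hard above $1/e$ |
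| DVC, AWVC | $1\pm\varepsilon$ | no constant | NP-hard for every constant |

*Table 1: Attainable factors in veto power for linear utilities in unbounded dimension.*

## 5 Discussion

We have determined how well the entire veto core can be tested, mixed, and optimized over in continuous spaces. For linear utilities, protection for exponentially many coalitions fits into polynomially many linear constraints, and the price is exactly a factor $e$.

Several questions remain. First, Theorem 5 implies that our positive result does not extend to all concave utilities, because $\omega$-DVC equals $\omega$-PVC for the utilities $\min(u_i,\tau_i)$ when $\omega\le1$. It would be useful to know which other preference classes admit a constant. Second, we have not determined the optimal dependence on $\gamma$ in Proposition 2. Third, Proposition 1 uses growing dimension and leaves open the size of exact descriptions in fixed dimension. Fourth, our sample bound for (LP) is much larger than that of Theorem 1, and improving it would matter in applications.

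## Appendix A: Related Work

**Veto Cores with Finitely Many Candidates.** Moulin (1981, 1982) introduced the core. Ianovski and Kondratev (2023) compute it by maximum flow, and Kizilkaya and Kempe (2023) characterize weighted versions by fractional matchings. Lemma 1 restates these ideas, with the budget terminology of Dong et al. (2026). Recent work extends veto protection to committees (Aziz et al., 2026) and rankings (Micha and Kizilkaya, 2026). All of these algorithms take an explicit list of candidates.

**Veto Cores with Infinitely Many Candidates.** Chaudhury et al. (2024) introduce a volumetric core for federated learning. Alamdari et al. (2024) apply it to linear utilities over a polytope, which is our setting. Their algorithm lets the voters cut the polytope in a fixed order and maximizes welfare over what remains. It comes with no guarantee relative to the best core candidate. Chooi et al. (2026) find one element of an additively relaxed core with $\tilde O(1/\varepsilon^2)$ queries. Their sampling lemma is the closest predecessor of Theorem 1. It is independent of $n$, but it is additive and one-sided and concerns only sampled candidates.

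**Convex Geometry and Transport.** Caplin and Nalebuff (1988) use Grünbaum's inequality to study supermajority rules, and Alamdari et al. (2024) use it to show that the centroid gives every voter her $1/e$-quantile. In our terms, the latter result places one point, chosen without regard to preferences, in $\frac1e$-PVC. Theorem 2 places the whole convex hull of the core there. That optimal assignments with prescribed masses have convex cells is a classical fact of semi-discrete transport (Aurenhammer et al., 1998). Bertsimas and Vempala (2004) use a sampled form of Grünbaum's inequality. Replacing a quantile by a tail mean to gain convexity is familiar from conditional value-at-risk (Rockafellar and Uryasev, 2000).

**Hardness Techniques.** Proposition 1 combines the knapsack volumes of Dyer and Frieze (1988) with a universal set of weights, in the spirit of Lobstein (1990). Theorems 4 and 5 use the standard decoding of Label Cover from short lists of labels; see Arora et al. (1997) for related reductions to linear systems.

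## Appendix B: Proofs

### B.1 Exact Descriptions

**Proof of Proposition 1.** We use the NP-complete problem Exact Cover by 3-Sets: given a family $\mathcal F$ of triples in $[3k]$, does a subfamily partition $[3k]$?

**The weights.** Write integers in base $2\binom{3k}{3}+1$, with one digit for each element and one for each triple of $[3k]$. For each triple, create two weights. The first has a 1 in the digit of the triple. The second also has a 1 in the digits of its three elements. Sums of these weights involve no carries.

Let $t_{\mathcal F}$ have a 1 in the digit of every element and of every triple in $\mathcal F$, and 0 elsewhere. The subsets of weights with sum $t_{\mathcal F}$ correspond bijectively to the exact covers from $\mathcal F$, and each has cardinality $|\mathcal F|$.

Let $W$ be the sum of all these weights, let $A=4(W+1)$, and add the two weights $4A$ and $5A$. The resulting vector $a\in\mathbb N^D$ depends only on $k$.

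**Volumes detect covers.** By inclusion–exclusion,
$$V(t):=\operatorname{vol}\{x\in[0,1]^D\mid a\cdot x\le t\}=\frac{1}{D!\prod_j a_j}\sum_{I\subseteq[D]}(-1)^{|I|}\Big(t-\sum_{j\in I}a_j\Big)_+^D .$$
Let $t^*=4A+t_{\mathcal F}$. Since $0<t_{\mathcal F}\le W<A$, a subset with sum $t^*$ contains $4A$ and omits $5A$. All such subsets therefore have the same cardinality.

On each of $[t^*-1,t^*]$ and $[t^*,t^*+1]$, the function $V$ is a polynomial of degree at most $D$. The two polynomials differ if and only if $\mathcal F$ has an exact cover. Thus $D+1$ equally spaced values of $V$ in each interval decide the problem.

For independent uniform $x',x''\in[0,1]$, the variable $4x'+5x''$ is at most 4 with probability $2/5$ and has density at most $1/5$. Since $(W+1)/A=1/4$, we get $|V(t)-\frac25|\le\frac1{20}$ on both intervals. In particular, $\frac13<V(t)<\frac12$ there.

**The core reveals volumes.** Let $\mathcal I_k$ have candidates $(x,y,z)\in[0,1]^{D+2}$ and utilities $a\cdot x$, $y$, and $z$. Consider $c=(x,y,1)$, where all coordinates of $x$ equal $t/\sum_ja_j$ and $t$ is as above.

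No coalition containing voter 3 blocks $c$, and neither does voter 1 alone. Voter 2 blocks exactly when $y<\frac13$. The coalition $\{1,2\}$ blocks exactly when $(1-V(t))(1-y)>\frac13$. As $V(t)<\frac12$,
$$c\in\mathrm{PVC}\iff y\ge1-\frac1{3(1-V(t))}.$$
The value $V(t)$ has a known denominator of polynomial bit length. Binary search on $y$ therefore recovers it exactly with polynomially many membership tests. Polynomial-size circuits for these tests give polynomial-size circuits for Exact Cover. ∎

### B.2 Sampled Descriptions

We use the following theorem of Li et al. (2001), in the form given by Har-Peled and Sharir (2011).

**Fact 1.** *There is an absolute constant $K_1$ with the following property. Let $\mathcal R$ be a family of sets of VC-dimension at most $v$, let $p\in(0,\frac12]$, and let $\varepsilon,\delta\in(0,\frac12)$. Let $\nu$ be the empirical measure of at least $K_1\big(v\ln\frac1p+\ln\frac1\delta\big)/(\varepsilon^2p)$ independent samples from a distribution $\mu'$. With probability at least $1-\delta$, every $A\in\mathcal R$ satisfies*
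$$|\nu(A)-\mu'(A)|\le\varepsilon\max(\mu'(A),p).$$

**Proof of Theorem 1.** Fix a coalition $S$ of size $s\ge1$. The family $\{L_S(c)\mid c\in C\}$ has VC-dimension at most $s$. Indeed, among any $s+1$ points, mark one minimizer of $u_i$ for each $i\in S$. Some point is unmarked, and every set $L_S(c)$ containing it also contains a marked point.

Apply Fact 1 with $p=\omega_0s/(2n)$ and failure probability $\delta(2n)^{-s}$. The required number of samples is at most
$$\frac{2K_1n}{\varepsilon^2\omega_0 s}\Big(s\ln\frac{2n}{\omega_0}+s\ln(2n)+\ln\frac1\delta\Big),$$
which is at most $m$ for a suitable $K_0$. The failure probabilities of all coalitions sum to at most $\delta\sum_{s\ge1}n^s(2n)^{-s}=\delta$.

Suppose that no failure occurs. Let $\omega\ge\omega_0$ and $L=L_S(c)$. If $\mu(L)\ge\omega s/n$, then $\nu(L)\ge(1-\varepsilon)\omega s/n$. If $\mu(L)<\omega s/n$, then $\nu(L)<(1+\varepsilon)\omega s/n$. Applying these implications to the coalitions of disapprovers of $c$ gives the two inclusions. ∎

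### B.3 A Grünbaum Inequality for Coalitions

**Proof of Lemma 1.** Given such an allocation, we have $b|S'|=\int\sum_{i\in S'}\lambda_i\,d\nu\le\nu(L_{S'}(c))$.

Conversely, the sets $L_i(c)$ generate a finite partition of $C$. Connect a source to each $i\in S$ with capacity $b$. Connect $i$ to each part $A\subseteq L_i(c)$ with infinite capacity, and connect each part $A$ to a sink with capacity $\nu(A)$.

A finite cut whose source side contains exactly the voters $S'$ has capacity at least $b|S\setminus S'|+\nu(L_{S'}(c))\ge b|S|$. Hence some flow saturates all voters. On each part $A$ of positive measure, let $\lambda_i$ be the flow from $i$ to $A$ divided by $\nu(A)$. Elsewhere, let $\lambda_i=0$. ∎

The next lemma is the heart of the paper. It allows the allocation to use a measure that only approximates $\mu$, so it serves for both Theorem 2 and Theorem 3.

**Lemma 2.** *Let utilities be linear and let $\eta\ge0$. Let $\nu$ be a probability measure on $C$ such that $\nu(A)\le\mu(A)+\eta$ whenever $A$ is the intersection of $C$ with at most $n$ closed halfspaces. Let $c\in C$, and suppose that a non-empty coalition $S$ has an allocation with budget $b$ under $\nu$ such that $\int(u_i-u_i(c))\lambda_i\,d\nu\le0$ for all $i\in S$. Then*
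$$\mu(L_S(c))\ \ge\ \kappa_d\,\big(b-(d+1)\eta\big)\,|S|.$$

**Proof.** We may assume $b>\eta$, since otherwise the bound is trivial. If some $u_i$ with $i\in S$ is constant, then $L_S(c)=C$, and the claim follows from $b|S|\le1$. So assume that none is constant.

**Merging identical preferences.** Scale each $u_i-u_i(c)$ by a positive factor so that its gradient has unit length. Let $g_1,\dots,g_k$ be the distinct functions obtained. Then $L_S(c)=C\cap\bigcup_j\{g_j\le0\}$.

Add up the shares of voters with the same function. This gives non-negative functions $\lambda_1^0,\dots,\lambda_k^0$ with sum at most 1 and $\int g_j\lambda_j^0\,d\nu\le0$. Their masses $b_j$ satisfy $b_j\ge b$ and $\sum_jb_j=b|S|$.

**Choosing an efficient allocation.** Let $\Lambda$ be the set of all non-negative tuples $(\lambda_1,\dots,\lambda_k)$ with $\sum_j\lambda_j\le1$ and $\int\lambda_j\,d\nu=b_j$. It is a closed, bounded, convex subset of $L^2(\nu)^k$, and hence weakly compact. Fix $\beta>0$, and let $\lambda\in\Lambda$ minimize the weakly continuous function
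$$\Phi(\lambda)=\sum_{j=1}^k\exp\Big(\beta\int g_j\lambda_j\,d\nu\Big).$$
Since $\Phi(\lambda)\le\Phi(\lambda^0)\le k$, the mean of $g_j$ over share $j$ satisfies
$$\bar g_j:=\frac1{b_j}\int g_j\lambda_j\,d\nu\ \le\ \frac{\ln k}{\beta b}.\tag{1}$$
Let $w_j=\exp(\beta\int g_j\lambda_j\,d\nu)>0$. By first-order optimality, $\lambda$ also minimizes the linear function $\lambda'\mapsto\sum_jw_j\int g_j\lambda'_j\,d\nu$ over $\Lambda$.

**The shares lie in convex cells.** Fix $j<l$ and let $h=w_jg_j-w_lg_l$. This function is not constant. Otherwise, $g_j$ and $g_l$ would have the same unit gradient, and since both vanish at $c$, they would be equal.

We claim that the essential supremum of $h$ under the measure $\lambda_j\nu$ is at most its essential infimum under $\lambda_l\nu$. If not, choose $\theta$ strictly between the two. Then there are functions
$$0\le\varphi\le\lambda_j\mathbf 1_{\{h>\theta\}}\qquad\text{and}\qquad0\le\psi\le\lambda_l\mathbf 1_{\{h<\theta\}}$$
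with the same positive integral. Replace $\lambda_j$ by $\lambda_j-\varphi+\psi$ and $\lambda_l$ by $\lambda_l+\varphi-\psi$. The new tuple lies in $\Lambda$, and the linear function changes by $\int h(\psi-\varphi)\,d\nu<0$. This is a contradiction.

Thus a level set of $h$ is a hyperplane with $\lambda_j\nu$ concentrated on one closed side and $\lambda_l\nu$ on the other. Fix such a hyperplane for each pair. Let $P_j$ be the intersection of $C$ with the $k-1$ closed sides belonging to $j$. Then $P_j$ is compact and convex, $\lambda_j\nu$ is concentrated on $P_j$, and $\mu(P_j\cap P_l)=0$ for $j\ne l$.

**The bound within a cell.** Let $F_j(t)=\mu(P_j\cap\{g_j\le t\})$. By the Brunn–Minkowski inequality, $F_j^{1/d}$ is concave on $[\min_{P_j}g_j,\infty)$. For $r\in(0,b_j)$, let
$$Q(r)=\min\Big\{t\ \Big|\ \int_{\{g_j\le t\}}\lambda_j\,d\nu\ge r\Big\}.$$
This is the quantile function of $g_j$ under $\lambda_j\nu$. Hence $Q(r)\ge\min_{P_j}g_j$ and $\bar g_j=\frac1{b_j}\int_0^{b_j}Q(r)\,dr$.

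The set $P_j\cap\{g_j\le Q(r)\}$ is cut out of $C$ by $k\le n$ closed halfspaces. As $\lambda_j\le1$, we obtain
$$r\le\nu\big(P_j\cap\{g_j\le Q(r)\}\big)\le F_j(Q(r))+\eta .$$
Jensen's inequality now gives
$$F_j(\bar g_j)^{1/d}\ \ge\ \frac1{b_j}\int_0^{b_j}F_j(Q(r))^{1/d}\,dr\ \ge\ \frac1{b_j}\int_\eta^{b_j}(r-\eta)^{1/d}\,dr\ =\ \frac d{d+1}\cdot\frac{(b_j-\eta)^{1+1/d}}{b_j}.$$
Raising this to the power $d$ and using Bernoulli's inequality,
$$F_j(\bar g_j)\ \ge\ \kappa_d\,b_j\,(1-\eta/b_j)^{d+1}\ \ge\ \kappa_d\big(b_j-(d+1)\eta\big).$$

**Summing over cells.** The cells overlap only in $\mu$-null sets, and $k\le|S|$. By (1),
$$\mu\Big(C\cap\bigcup_j\Big\{g_j\le\frac{\ln k}{\beta b}\Big\}\Big)\ \ge\ \sum_jF_j(\bar g_j)\ \ge\ \kappa_d\big(b-(d+1)\eta\big)|S|.$$
As $\beta\to\infty$, the sets on the left decrease to $L_S(c)$. ∎

**Proof of Theorem 2.** For allocations with budget $\omega/n$, the condition in Definition 2 reads $\int u_i\lambda_i\,d\mu\le\frac\omega n u_i(c)$. All constraints are thus linear in $(c,\lambda)$, and so $\omega$-MVC is convex. The first inclusion follows from Lemma 1. For the second, restrict the allocation to any non-empty coalition and apply Lemma 2 with $\nu=\mu$, $\eta=0$, and $b=\omega/n$. ∎

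**Remark 1.** Suppose instead that $\mu$ has a log-concave density with support $C$, and take $\nu=\mu$. Linear functions lie in $L^2(\mu)$, so the same construction gives closed convex cells. By Prékopa's theorem, $\ln F_j$ is concave. Jensen's inequality then gives $\ln F_j(\bar g_j)\ge\frac1{b_j}\int_0^{b_j}\ln r\,dr=\ln b_j-1$. Hence Theorem 2 holds with $1/e$ in place of $\kappa_d$.

### B.4 The Linear Programs

**The sample.** For $\eta\in(0,\frac12)$, we need an empirical measure $\nu$ on $C$ such that
$$|\nu(A)-\mu(A)|\le\eta\quad\text{for every intersection $A$ of $C$ with at most $n$ open or closed halfspaces.}\tag{2}$$

Almost uniform points of $C$ can be generated in polynomial time (Dyer et al., 1991; Lovász and Vempala, 2007). Finite precision is harmless here: if $C$ contains a ball of radius $r_0$, the points within distance $\rho$ of the boundary of any convex set have $\mu$-measure at most $2d\rho/r_0$. So, in time polynomial in the input size and $1/\eta$, we can draw rational points of $C$ from a distribution $\mu'$ that is within $\eta/2$ of $\mu$ on every convex set.

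The sets in (2) have VC-dimension $O(nd\log(2n))$ (Blumer et al., 1989). By Fact 1 with $p=\frac12$ and accuracy $\eta/2$,
$$m=O\Big(\eta^{-2}\big(nd\log(2n)+\log(1/\delta)\big)\Big)$$
samples from $\mu'$ satisfy (2) with probability at least $1-\delta$.

Set $b=\frac1n-\eta$. The complement of $L_S(c)$ is one of the sets in (2). Hence, for non-empty $S$,
$$\mu(L_S(c))\ge|S|/n\quad\Longrightarrow\quad\nu(L_S(c))\ge b|S|.\tag{3}$$

**Proof of Theorem 3.** Take $\eta=\varepsilon/((d+2)n)$ and assume (2). Identify $z_{ij}$ with $\lambda_i(x_j)$, averaging over repeated sample points if necessary. Then (LP) says that $\lambda$ is an allocation with budget $b$ under $\nu$ and that $\int(u_i-u_i(c))\lambda_i\,d\nu\le0$ for all $i$.

If $c\in\mathrm{PVC}$, then (3) and Lemma 1 show that $c\in K$. If $c\in K$, then Lemma 2 gives, for every non-empty $S$,
$$\mu(L_S(c))\ge\kappa_d\Big(\frac1n-(d+2)\eta\Big)|S|\ge\frac{1-\varepsilon}{e}\cdot\frac{|S|}n .\qquad∎$$

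**Proof of Proposition 2.** Take $\eta=\varepsilon\gamma/((d+2)n)$ and assume (2). Add variables $p_i\in[0,1]$, and replace the second line of (LP) by
$$\sum_jz_{ij}=p_i\,bm,\qquad\frac1{bm}\sum_jz_{ij}u_i(x_j)+(1-p_i)\tau_i\le u_i(c).$$

Let $c\in\mathrm{DVC}(u,\tau)$. For its approvers, set $p_i=0$ and $z_{ij}=0$. For its disapprovers, set $p_i=1$ and use the allocation given by (3) and Lemma 1. This shows that $c\in K$.

Conversely, let $c\in K$, and let $S$ be a non-empty set of voters with $u_i(c)<\tau_i-\gamma$. Fix $i\in S$. Since utilities are non-negative, $(1-p_i)\tau_i<\tau_i-\gamma$, and so $p_i\ge p_i\tau_i>\gamma$. Since $\tau_i\ge u_i(c)$, the new constraints also imply $\sum_jz_{ij}(u_i(x_j)-u_i(c))\le0$.

Scale the share of each $i\in S$ by $\gamma/p_i$. Lemma 2 applies with budget $\gamma b$ and gives
$$\mu(L_S(c))\ge\kappa_d\Big(\frac\gamma n-(d+2)\eta\Big)|S|\ge\frac{(1-\varepsilon)\gamma}{e}\cdot\frac{|S|}n.\qquad∎$$

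### B.5 The Lower Bounds

A *Label Cover* instance consists of a bipartite graph $(V,W,E)$ without isolated vertices and a map $\pi_{vw}:[R]\to[R]$ for each edge $(v,w)$. Parallel edges are allowed. A labeling $a:V\cup W\to[R]$ *satisfies* the edge $(v,w)$ if $\pi_{vw}(a(v))=a(w)$.

**Fact 2** (Arora et al., 1998; Raz, 1998). *For every $\sigma>0$, there is $R$ such that it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which no labeling satisfies more than a $\sigma$ fraction of the edges.*

One construction serves for both Theorem 4 and Theorem 5.

**Parameters.** Besides $\omega\in(0,1]$, the construction takes the following constants:

- an integer $M\ge1$ and a rational $\varepsilon\in(0,\frac14)$;
- a multiset $T$ of at least 8 rationals in $(0,1]$, with mean $\bar t$ and minimum $t_{\min}$;
- a number $r\ge6$ such that $r|T|$ is an integer.

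Given a Label Cover instance with $R$ labels, set
$$\theta=\frac{\varepsilon^3}2,\qquad\sigma=\frac{\varepsilon\theta}4,\qquad\xi=\frac{\theta\,t_{\min}}{3MR},\qquad G=|E|\,|T|^R,\qquad n=rG.$$

**Candidates.** The candidate space is a cube $[0,1]^d$. The cost $X$ is the sum of the first $M$ coordinates. For $t\ge0$, we have $\mu(X\le t)\le t^M/M!$, with equality when $t\le1$.

The remaining coordinates form blocks of length $B$. Each block defines a *block variable* in $[-1,1]$, namely twice the average of its coordinates, minus one. There is one block variable $z$, and one block variable $y_{v,\ell}$ for each $v\in V\cup W$ and $\ell\in[R]$.

Let $Z$ be the set of candidates at which some block variable exceeds $\xi/(R+1)$ in absolute value. There are at most $n$ block variables. Hoeffding's inequality therefore gives $\mu(Z)\le2n\exp\big(-B\xi^2/(2(R+1)^2)\big)$. We choose $B=O(\log n)$ such that
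$$\mu(Z)\le\frac{\varepsilon\omega}{4n}.\tag{4}$$
Under $\mu$, the event $Z$ is independent of $X$.

**Voters.** There are three types.

- *Test voters.* For each edge $(v,w)$ and each $h\in T^R$, counted with multiplicity, one voter has utility $X+\sum_\ell h_\ell\,y_{v,\ell}$. There are $G$ test voters.
- *Constraint voters.* There is one voter for each of the utilities $y_{v,\ell}$ and $z-\sum_\ell y_{v,\ell}$, where $v\in V\cup W$ and $\ell\in[R]$. There is also one for each utility $y_{w,\pi_{vw}(\ell)}-y_{v,\ell}$, where $(v,w)\in E$ and $\ell\in[R]$. In total, there are at most $(3R+2)|E|\le G$ constraint voters.
- *Majority voters.* All remaining voters have utility $-X$.

At most $2n/r\le n/3$ voters are not majority voters. For fixed parameters and fixed $R$, the construction takes polynomial time.

**Lemma 3.**

(a) *Each labeling that satisfies all edges gives a candidate $c$ with $X(c)=0$ and the following properties.*

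- *Every majority voter has $L_i(c)=C$.*
- *Every constraint voter has $\mu(L_i(c))\ge\frac12$.*
- *The utilities $u_i(c)$ of the test voters are distributed exactly as $T$. A test voter with $u_i(c)=t$ has $\mu(L_i(c))\ge t^M/((1+\varepsilon)M!)$.*

(b) *Suppose that no labeling satisfies more than a $\sigma$ fraction of the edges. Let $X(c)\le\varepsilon$, and suppose that no single constraint voter $\omega$-blocks $c$. Then there is a coalition $S$ of test voters with*
$$|S|\ge(1-2\varepsilon)G,\qquad u_i(c)\le\bar t+3\varepsilon\ \text{ for all }i\in S,\qquad\mu(L_S(c))\le\frac{(\bar t+4\varepsilon)^M}{M!}+\mu(Z).\tag{5}$$

(c) *Consider the instance with one edge, the identity map, and $R>1/\theta$. The average $c$ of the $R$ candidates from (a) has a coalition of test voters satisfying (5).*

**Proof.** *(a)* Given the labeling $a$, choose $c$ with $X=0$, $z=1$, $y_{v,a(v)}=1$ for all $v$, and all other block variables equal to 0.

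The candidate $c$ maximizes $-X$, which proves the claim for majority voters. Each constraint utility is non-negative at $c$ and is distributed symmetrically about 0 under $\mu$. This proves the claim for constraint voters.

The test voter for $(v,w)$ and $h$ has utility $h_{a(v)}$ at $c$, so these utilities are distributed as $T$. Outside $Z$, her utility differs from $X$ by at most $\xi$. If $u_i(c)=t$, then $L_i(c)$ therefore contains $\{X\le t-\xi\}\setminus Z$. Since $M\xi/t\le\varepsilon/4$ and $\mu(Z)\le\varepsilon/4$,
$$\mu(L_i(c))\ge\frac{(t-\xi)^M}{M!}\,(1-\mu(Z))\ge\frac{t^M}{M!}\Big(1-\frac\varepsilon4\Big)^2\ge\frac{t^M}{(1+\varepsilon)M!}.$$

*(b)* Outside $Z$, each constraint utility is at least $-\xi$. If a constraint voter had $u_i(c)<-\xi$, then $L_i(c)\subseteq Z$, and she would $\omega$-block $c$ by (4). Hence the block variables at $c$ satisfy
$$y_{v,\ell}\ge-\xi,\qquad\sum_\ell y_{v,\ell}\le1+\xi,\qquad y_{w,\pi_{vw}(\ell)}\ge y_{v,\ell}-\xi .$$
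In particular, $\sum_\ell|y_{v,\ell}|\le1+(2R+1)\xi\le2$ for every $v\in V\cup W$.

Call $v\in V$ *heavy* if $y_{v,\ell}\ge\theta$ for some $\ell$, and give each heavy vertex such a label. Give each $w\in W$ a uniformly random label among those with $y_{w,\ell}\ge\theta/2$, if there is one. There are at most $4/\theta$ such labels. Label all other vertices arbitrarily.

Since $\xi\le\theta/2$, each edge at a heavy vertex is satisfied with probability at least $\theta/4$. The fraction of edges at heavy vertices is therefore at most $4\sigma/\theta=\varepsilon$.

Now let $v\in V$ not be heavy, so that $|y_{v,\ell}|\le\theta$ for all $\ell$. For uniformly random $h\in T^R$, the sum $\sum_\ell h_\ell y_{v,\ell}$ has mean at most $(1+\xi)\bar t\le\bar t+\varepsilon$. Its variance is at most $\sum_\ell y_{v,\ell}^2\le2\theta=\varepsilon^3$. By Chebyshev's inequality, it exceeds $\bar t+2\varepsilon$ with probability at most $\varepsilon$.

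Let $S$ be the set of test voters with $u_i(c)\le\bar t+3\varepsilon$. As $X(c)\le\varepsilon$, we have shown that $|S|\ge(1-2\varepsilon)G$. Every $x\in L_S(c)\setminus Z$ satisfies $X(x)\le\bar t+3\varepsilon+\xi\le\bar t+4\varepsilon$. This gives the last bound in (5).

*(c)* The average has $X(c)=0$ and $y_{v,\ell}=1/R<\theta$ for all $v$ and $\ell$. No vertex is heavy, and the last two paragraphs of (b) apply. ∎

**Proof of Theorem 4.** Since $\omega>1/e$, there is $M\ge3$ with $\kappa_M<\omega$. Choose an integer $q\ge5$ so large that $\varepsilon=1/q$ satisfies
$$\Big(\frac M{M+1}+5\varepsilon\Big)^M+\varepsilon<\omega\,\frac{1-2\varepsilon}{1+\varepsilon}.\tag{6}$$
Let $r=(1+\varepsilon)M!$. Let $T$ be the multiset of the values $\max(j_1,\dots,j_M)/q$ over all $(j_1,\dots,j_M)\in[q]^M$.

For each $t\in T$, exactly a $t^M$ fraction of $T$ is at most $t$. Also, $\bar t\le\frac M{M+1}+\varepsilon$, because the maximum of $M$ independent uniform variables on $[0,1]$ has mean $\frac M{M+1}$.

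- **The candidates from Lemma 3(a) lie in PVC.** A coalition containing a majority voter has $L_S(c)=C$. Any other coalition containing a constraint voter has $\mu(L_S(c))\ge\frac12\ge|S|/n$. Finally, let $S$ consist of test voters, and let $t=\max_{i\in S}u_i(c)$. Then $|S|/n\le t^MG/n=t^M/r\le\mu(L_S(c))$.

- **A coalition satisfying (5) $\omega$-blocks.** By (4) and $n\ge M!$, we have $\mu(Z)\le\varepsilon/M!$. Together with (6), this gives
$$\mu(L_S(c))\le\frac{\big(\frac M{M+1}+5\varepsilon\big)^M+\varepsilon}{M!}<\omega\,\frac{1-2\varepsilon}{r}\le\omega\,\frac{|S|}n .$$

Part 1 now follows from Lemma 3(c). Part 2 follows from Lemma 3(a), Lemma 3(b), and Fact 2. ∎

**Remark 2.** Multiply the utilities of the majority voters by $2(M+R+1)/\varepsilon$. This changes none of the cores. All other voters form a minority, and their utilities are at most $M+R+1$ in absolute value. In a Yes instance, every candidate whose utilitarian welfare is at least that of the candidate from Lemma 3(a) therefore has $X\le\varepsilon$. So it is also NP-hard to find a candidate in $\omega$-PVC that matches the highest welfare in PVC.

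**Proof of Theorem 5.** Choose an integer $q\ge48/\omega$. Let $M=1$, $r=8$, and $\varepsilon=1/(4q^2)$. Let $T$ consist of one copy of $1/q$ and $q-1$ copies of $2/q$, so that $\bar t+4\varepsilon=2/q$. Test voters have threshold $2/q$, majority voters approve everything, and constraint voters approve nothing.

- **The candidates from Lemma 3(a) lie in 2-DVC.** A coalition $S$ of disapprovers contains no majority voter, so $|S|\le n/4$. If it contains a constraint voter, then $\mu(L_S(c))\ge\frac12\ge2|S|/n$. Otherwise, it consists of test voters with utility $1/q$. Then $|S|\le G/q=n/(8q)$, and $\mu(L_S(c))\ge1/((1+\varepsilon)q)\ge2|S|/n$.

- **A coalition satisfying (5) disapproves and $\omega$-blocks.** Its members have $u_i(c)\le\bar t+3\varepsilon<2/q$. Moreover, $|S|\ge G/2=n/16$, and so
$$\mu(L_S(c))\le\frac2q+\mu(Z)<\frac3q\le\frac\omega{16}\le\omega\,\frac{|S|}n .$$

Constraint voters disapprove of every candidate, so none of them $\omega$-blocks a candidate in $\omega$-DVC. Thus Lemma 3(b) applies to any such candidate with $X\le\varepsilon$ in a No instance. Both parts now follow from Lemma 3 and Fact 2, as in the proof of Theorem 4. ∎
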